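\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage,url,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\reach}{\operatorname{reach}}

\begin{document}
\title{Asymptotic dimension of intersection graphs of fat sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the class of intersection graphs of compact convex sets of bounded aspect ratio in $\RR^n$ has asymptotic dimension exactly $n$. This improves the bounds $2n+1$ of Dvo\v{r}\'ak and Norin and $n+1$ of Liu and Norin. Combined with a theorem of Liu and Norin, it confirms the conjecture of Davies, Georgakopoulos, Hatzel and McCarty on intersection graphs of spheres. The upper bound holds for all systems of subsets of $\RR^n$ in which pairwise-disjoint members $S_1,\ldots,S_m$ meeting a ball of radius $r$ always satisfy $\sum_i\min(\diam(S_i),r)^n=O(r^n)$. It fails if the exponent $n$ in this condition is replaced by any larger number.
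\end{abstract}

The \emph{asymptotic dimension} of Gromov~\cite{gromov} measures how many colors are needed to break a metric space into bounded pieces so that pieces of the same color are far apart. For a class of graphs represented by objects in $\RR^n$, the best value one can usually hope for is $n$, the dimension of the $n$-dimensional grid. The shapes of the objects matter, since thin boxes in $\RR^3$ already give intersection graphs of unbounded dimension~\cite{dn}. For objects that are not thin, the following is known. (The \emph{aspect ratio} of a subset of $\RR^n$ is its diameter divided by the smallest width of a slab containing it.)
\begin{itemize}
\item Intersection graphs of unit balls in $\RR^n$ have asymptotic dimension $n$~\cite{bonamy}.
\item For compact convex sets of bounded aspect ratio and arbitrary sizes, Dvo\v{r}\'ak and Norin~\cite{dn} proved the upper bound $2n+1$, and asked whether it can be lowered to $n$.
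\item Liu and Norin~\cite{ln} lowered it to $n+1$. The choice between $n$ and $n+1$ remained open even for balls~\cite[Question 1.1]{ln}.
\item In the plane, the bound $2$ follows from the work of Davies~\cite{davies} on string graphs.
\end{itemize}
We determine the exact value in every dimension.

\begin{thm}\label{thm-convex}
Let $n\ge 1$ be an integer and let $\alpha\ge 1$. The intersection graphs of systems of compact convex sets in $\RR^n$ with aspect ratio at most $\alpha$ form a class of asymptotic dimension exactly $n$. The same is true for the intersection graphs of Euclidean balls in $\RR^n$.
\end{thm}

The lower bound is witnessed by the grid, which is represented by the Euclidean balls of radius $1/2$ centered at the points of $\ZZ^n$. The upper bound needs neither convexity nor connectivity of the sets. We now introduce the notions needed to state it in its general form.

A \emph{system} is a family of non-empty sets of finite diameter, with repetitions allowed. Its \emph{intersection graph} has the members of the system as vertices, two of them being adjacent when they have a common point. For a graph $G$, we write $d_G$ for its distance function, and the \emph{$G$-diameter} of a set of vertices is its diameter with respect to $d_G$. A function $D$ is an \emph{$n$-dimensional control function} for $G$ if for every positive integer $r$, the set $V(G)$ is covered by $n+1$ families, each consisting of sets of $G$-diameter at most $D(r)$ that are pairwise at distance greater than $r$. The \emph{asymptotic dimension} of a class of graphs is the least $n$ for which its graphs have a common $n$-dimensional control function.

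We write $B(x,r)$ for the closed ball of radius $r$ around $x$. A metric space has \emph{Assouad-Nagata dimension} at most $n$ if there is a constant $C$ such that for every $t>0$, one can find $n+1$ families of pairwise-disjoint sets of diameter at most $Ct$, with every ball of radius $t$ contained in one of these sets. For $\RR^n$, this dimension is $n$. Following~\cite{dn}, for $f:\RR_+\to\ZZ_+$ we call a system in a metric space \emph{$f$-space-filling} if no ball of radius $r$ meets more than $f(r/s)$ pairwise-disjoint members of diameter at least $s$, for any $r,s>0$.

The bounds $2n+1$ and $n+1$ above were both proved for all $f$-space-filling systems in spaces of Assouad-Nagata dimension $n$. Liu and Norin~\cite[Theorem 1.4]{ln} showed that in this generality $n+1$ is optimal, even in $\RR^n$. Hence, a proof of Theorem~\ref{thm-convex} has to use a further property of the sets. The one we use is a packing condition of Carleson type. A system $\mc{S}$ in $\RR^n$ is \emph{$\lambda$-volume-filling} if
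$$\sum_{i=1}^m \min(\diam(S_i),r)^n\le \lambda r^n$$
whenever $r>0$ and $S_1,\ldots,S_m$ are pairwise-disjoint members of $\mc{S}$ meeting a ball of radius $r$. The choice of the norm only affects the value of $\lambda$. From now on, \emph{we equip $\RR^n$ with the maximum norm} $|\cdot|$, except when speaking of Euclidean balls, spheres and aspect ratios. Our main result is as follows.

\begin{thm}\label{thm-main}
For every integer $n\ge 1$ and every $\lambda>0$, the class of intersection graphs of $\lambda$-volume-filling systems in $\RR^n$ has asymptotic dimension at most $n$.
\end{thm}

To deduce Theorem~\ref{thm-convex}, we use a standard kind of fatness (compare~\cite{stappen}). A bounded set $S\subseteq\RR^n$ is \emph{$\gamma$-fat} if for all $v\in S$ and $0<s\le\diam(S)$, the set $S\cap B(v,s)$ contains a measurable set of volume at least $\gamma s^n$.

\begin{obs}\label{obs-fat}
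Every system of $\gamma$-fat sets in $\RR^n$ is $(4^n/\gamma)$-volume-filling.
\end{obs}
\begin{proof}
Let $S_1,\ldots,S_m$ be pairwise-disjoint members, let $v_i\in S_i\cap B(x,r)$, and let $s_i=\min(\diam(S_i),r)$. The sets $S_i\cap B(v_i,s_i)$ are pairwise-disjoint subsets of $B(x,2r)$, and thus $\sum_i\gamma s_i^n\le (4r)^n$.
\end{proof}

A compact convex set of aspect ratio at most $\alpha$ is $(\alpha n^{3/2})^{-n}$-fat\footnote{By John's ellipsoid theorem, such a set $S$ contains a Euclidean ball of radius $\diam(S)/(2\alpha n)$, and thus a cube of side $\diam(S)/(\alpha n^{3/2})$. The homothety with center $v\in S$ and ratio $s/\diam(S)\le 1$ maps this cube into $S\cap B(v,s)$.}. Therefore, the next corollary contains the upper bound of Theorem~\ref{thm-convex}. It also covers the $\eta$-round subsets of $\RR^n$ studied in~\cite{dn,ln}, for which $S\cap B(v,s)$ is required to contain a ball of radius $\eta s$.

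\begin{cor}\label{cor-fat}
For all $n\ge 1$ and $\gamma>0$, the class of intersection graphs of systems of $\gamma$-fat sets in $\RR^n$ has asymptotic dimension at most $n$.
\end{cor}

Spheres are not fat, but the following result reduces them to balls.

\begin{thm}[{Liu and Norin~\cite[Theorem 1.7]{ln}}]\label{thm-bd}
Let $\mc{F}$ be a family of closed subsets of a connected topological space, such that each member and its boundary are non-empty and connected, and no finitely many members cover the space. Let $a$ and $b$ be the asymptotic dimensions of the classes of intersection graphs of subfamilies of $\mc{F}$ and of $\{\partial S:S\in\mc{F}\}$, respectively. Then $a\le b\le\max(a,1)$.
\end{thm}

Theorems~\ref{thm-convex} and~\ref{thm-bd} together give the following.

\begin{cor}\label{cor-spheres}
For every $n\ge 2$, the class of intersection graphs of spheres in $\RR^n$ has asymptotic dimension exactly $n$. The same holds for the boundaries of compact convex sets of aspect ratio at most $\alpha$, for any $\alpha\ge 1$.
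\end{cor}

Davies, Georgakopoulos, Hatzel and McCarty proved the bound $2n+2$ for spheres and conjectured the bound $n$~\cite[Conjecture 21]{dghm}, and Liu and Norin~\cite{ln} obtained $n+1$. Corollary~\ref{cor-spheres} settles the conjecture. (For $n=1$ the conjecture is about circle graphs; this case and the case $n=2$ already follow from~\cite{davies}.)

We make a few comments on the sharpness of Theorem~\ref{thm-main}.
\begin{itemize}
\item A $\lambda$-volume-filling system is $f$-space-filling for $f(x)=\lceil\lambda\max(1,x)^n\rceil$, directly from the definition. The converse only just fails. Consider pairwise-disjoint members of an $f$-space-filling system in $\RR^n$ that meet $B(x,r)$. This ball is a union of $2^{in}$ balls of radius $2^{-i}r$, so at most $2^{in}f(2)$ of the members have diameter between $2^{-i-1}r$ and $2^{-i}r$. Summing over $i$ shows that for each $p>n$, the volume-filling inequality holds with the exponent $p$ in place of $n$, and with $\lambda$ depending only on $f$, $n$ and $p$. By the lower bound of Liu and Norin, Theorem~\ref{thm-main} is thus false for every exponent greater than $n$.
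\item The control function cannot be linear when $n\ge 3$, even for balls~\cite{dn}. The one given by our proof grows very fast, and we do not optimize it.
\item One half of our argument (Lemma~\ref{lem-col}) works in every space of finite Assouad-Nagata dimension, while the other half uses the coordinates of $\RR^n$. We do not know whether the volume-filling inequality with exponent $n$ implies the bound $n$ in all spaces of Assouad-Nagata dimension $n$.
\end{itemize}

Section~\ref{sec-volume} collects the consequences of the volume-filling property that we need. In Section~\ref{sec-nested}, we split a volume-filling system into $n$ ``tame'' parts and a remainder whose components have bounded diameter in the graph. In Section~\ref{sec-color}, we enlarge the remainder so that its components stay bounded and its removal breaks all tame parts into bounded pieces. The proof is completed in Section~\ref{sec-wrapup}.

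\section{Volume-filling}\label{sec-volume}

For a graph $G$ and a positive integer $r$, the graph $G^r$ is obtained by joining all pairs of vertices at distance at most $r$. An \emph{$r$-component} of a set $Z\subseteq V(G)$ is the vertex set of a component of $G^r[Z]$, and a \emph{component} of $Z$ is a $1$-component. As in~\cite{dn}, the set $Z$ is \emph{$(k,a)$-narrow} if it is covered by at most $k$ balls of radius $a$ in $G$. Part (a) of the next observation is a variant of an observation from~\cite{dn}, and part (b) is the usual argument for the finite union theorem (see~\cite{bd}).

\begin{obs}\label{obs-narrow}
Let $G$ be a graph.
\begin{enumerate}
\item[(a)] Every $r$-component of a $(k,a)$-narrow set has $G$-diameter at most $k(2a+r)$.
\item[(b)] If the components of $Z_1$ have $G$-diameter at most $D_1$ and the $(D_1+2)$-components of $Z_2$ have $G$-diameter at most $D_2$, then the components of $Z_1\cup Z_2$ have $G$-diameter at most $2D_1+D_2+2$.
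\end{enumerate}
\end{obs}
\begin{proof}
For (a), divide the $r$-component into at most $k$ classes of $G$-diameter at most $2a$. Any two of its vertices are linked by a sequence of distinct classes in which consecutive classes are at distance at most $r$.

For (b), consider a path in $G[Z_1\cup Z_2]$; we can assume that it meets $Z_2$. Its successive vertices in $Z_2$ are at distance at most $D_1+2$, so they all lie in one $(D_1+2)$-component of $Z_2$. Each end of the path is at distance at most $D_1+1$ from one of them.
\end{proof}

Dvo\v{r}\'ak and Norin~\cite{dn} showed that the space-filling property survives taking powers of the graph. Their argument adapts to our setting.

\begin{lem}\label{lem-power}
Let $G$ be the intersection graph of a finite $\lambda$-volume-filling system $\mc{S}$ in $\RR^n$, and let $t\ge 0$ be an integer. Then $G^{2t+1}$ is the intersection graph of a $\lambda(4t+2)^n$-volume-filling system.
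\end{lem}
\begin{proof}
Replace each $S\in\mc{S}$ by the union of the members at distance at most $t$ from $S$ in $G$. The intersection graph of these unions is $G^{2t+1}$. Let $U_1,\ldots,U_m$ be pairwise-disjoint unions meeting $B(x,r)$, and let $s_i=\min(\diam(U_i),r)$.

Any two of the members forming $U_i$ are joined by a path consisting of at most $2t+1$ such members. Hence, one of them has diameter at least $s_i/(2t+1)$. Take such a path to this member from a member meeting $B(x,r)$, and let $S_i$ be the first set on it with diameter at least $s_i/(2t+1)$. The diameters of the sets preceding $S_i$ sum to at most $r$, so $S_i$ meets $B(x,2r)$. The sets $S_i\subseteq U_i$ are pairwise-disjoint, and therefore
$$\sum_{i=1}^m\Bigl(\frac{s_i}{2t+1}\Bigr)^n\le\sum_{i=1}^m\min(\diam(S_i),2r)^n\le\lambda(2r)^n.\qedhere$$
\end{proof}

The next lemma is the only step that needs more than the space-filling property. It finds points near which the system is simple at all small scales simultaneously. For $K\ge 1$, $\ell>0$ and $y\in\RR^n$, let
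$$\mc{N}_K(y,\ell)=\{S\in\mc{S}:\diam(S)\le\ell\text{ and }S\subseteq B(y,K\diam(S))\}.$$

\begin{lem}\label{lem-good}
Let $\mc{S}$ be a finite $\lambda$-volume-filling system in $\RR^n$, let $K\ge 1$, and let $k=\lambda\bigl(100(K+1)(K+2)\bigr)^n$. For every $\ell>0$, each ball $B(x,\ell/100)$ contains a point $y$ such that $\mc{N}_K(y,\ell)$ is $(k,1)$-narrow in the intersection graph of $\mc{S}$.
\end{lem}
\begin{proof}
Go through the members of diameter at most $\ell$ from the largest diameter to the smallest, and greedily select a subsystem $\mc{I}$ of pairwise-disjoint sets. Every member $S$ of diameter at most $\ell$ then meets some $T\in\mc{I}$ with $\diam(T)\ge\diam(S)$. For $T\in\mc{I}$, let $B_T$ be a ball of radius $(K+1)\diam(T)$ centered in $T$. If $S\in\mc{N}_K(y,\ell)$, then the corresponding set $T$ satisfies $y\in B_T$. Thus, it suffices to find $y$ lying in at most $k$ of the balls $B_T$.

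If $B_T$ meets $B(x,\ell/100)$, then $T$ meets $B(x,(K+2)\ell)$. The total volume of all such balls $B_T$ is therefore at most $(2K+2)^n\lambda(K+2)^n\ell^n$. This is $k$ times the volume of $B(x,\ell/100)$, and the lemma follows by averaging.
\end{proof}

\section{Nested partitions and tame systems}\label{sec-nested}

A partition of $\RR^n$ \emph{cuts} a set if the set is not contained in one part. It is well known that $n+1$ suitably shifted cubical grids cannot all cut a small set (see e.g.~\cite{chan}). With only $n$ grids, a small set cut by all of them has to lie near a discrete set of exceptional points. We would like these to be points given by Lemma~\ref{lem-good}. To this end, we bend the grids slightly at each scale, and then make the scales compatible by rounding, as in Christ's construction of dyadic cubes~\cite{christ}. The main point is that the rounding can be done so that an exceptional point does not split into several ones at the finer scales.

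Throughout this section, $\Lambda=100n$ and $\ell_j=\Lambda^{-j}$.

\begin{lem}\label{lem-nested}
Let $J\ge 0$ be an integer, and for $j=0,\ldots,J$, let $\Gamma_j\subseteq\RR^n$ be a set meeting every ball of radius $\ell_j/100$. There exist sets $\emptyset=Y_{-1}\subseteq Y_0\subseteq\cdots\subseteq Y_J\subseteq\RR^n$ and partitions $\Pi_i^j$ of $\RR^n$, for $1\le i\le n$ and $0\le j\le J$, with the following properties.
\begin{enumerate}
\item[(a)] $Y_j\setminus Y_{j-1}\subseteq\Gamma_j$, and distinct points of $Y_j$ are at distance greater than $\ell_j/2$.
\item[(b)] The parts of $\Pi_i^j$ have diameter at most $2n\ell_j$, and $\Pi_i^{j+1}$ refines $\Pi_i^j$ when $j<J$.
\item[(c)] If $0\le j\le j'\le J$ and a set $S$ of diameter at most $\ell_{j'}/100$ is cut by each of $\Pi_1^j,\ldots,\Pi_n^j$, then $S\subseteq B(y,\ell_{j'})$ for some $y\in Y_j$.
\end{enumerate}
\end{lem}
\begin{proof}
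An \emph{$i$-cube} is a translate of $[i,i+n)^n$ by a vector from $n\ZZ^n$. For $p\in\RR^n$, let $c_i(p)$ be the center of the $i$-cube containing $p$. Let $Z$ be the set of points of $\ZZ^n$ whose coordinates are pairwise distinct modulo $n$. By McShane's theorem~\cite{mcshane} applied to each coordinate, a Lipschitz map from a subset of $\RR^n$ to $\RR^n$ extends to all of $\RR^n$ with the same Lipschitz constant.

For $j=0,\ldots,J$ in turn, we construct a $\frac1{25}$-Lipschitz map $u_j:\RR^n\to\RR^n$, and we set
$$g_j(p)=\ell_j\,(p+u_j(p))\qquad\text{and}\qquad Y_j=g_j(Z).$$
By the contraction principle, $g_j$ is a bijection of $\RR^n$, and it multiplies each distance by a factor between $\frac{24}{25}\ell_j$ and $\frac{26}{25}\ell_j$. In particular, the points of $Y_j$ are at least $\frac{24}{25}\ell_j$ apart.

The map $u_j$ is a sum $u'+u''$, where $u'$ takes care of the old exceptional points and $u''$ of the new ones. For each $y\in Y_{j-1}$, choose $z_y\in g_{j-1}^{-1}(y)+n\ZZ^n\subseteq Z$ with $|z_y-y/\ell_j|\le n/2$, and let $u'(z_y)=y/\ell_j-z_y$. The points $z_y$ are at least $\frac{24}{25}\Lambda-n\ge 50n$ apart, and the values of $u'$ differ by at most $n$. So $u'$ extends to a $\frac1{50}$-Lipschitz map on $\RR^n$ (for $j=0$, take $u'=0$). Let $u''(z_y)=0$ for $y\in Y_{j-1}$. For every other $z\in Z$, choose $u''(z)$ so that $|u''(z)|\le\frac1{100}$ and $\ell_j(z+u'(z)+u''(z))\in\Gamma_j$. Since the points of $Z$ are at least $1$ apart, $u''$ also extends to a $\frac1{50}$-Lipschitz map on $\RR^n$. We have $g_j(z_y)=y$, so $Y_{j-1}\subseteq Y_j$ and (a) holds.

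For $j<J$, let $h_j=g_j^{-1}\circ g_{j+1}$. The construction ensures that
\begin{equation}\label{eq-heir}
\text{for every $z\in Z$, there exists $z^*\in z+n\ZZ^n$ with $h_j(z^*)=z$.}
\end{equation}
Moreover, $h_j$ is close to a homothety. Indeed, $\Lambda\bigl(h_j(p)+u_j(h_j(p))\bigr)=p+u_{j+1}(p)$ for every $p$, and $h_j$ is $\frac{26}{24\Lambda}$-Lipschitz. Hence, for all $p,p'\in\RR^n$,
\begin{equation}\label{eq-homot}
\bigl|\Lambda(h_j(p)-h_j(p'))-(p-p')\bigr|\le\tfrac1{25}\bigl(1+\tfrac{26}{24}\bigr)|p-p'|\le\tfrac1{10}|p-p'|.
\end{equation}

We now define the partitions. For $x\in\RR^n$ and $1\le i\le n$, let
$$q_i^J(x)=g_J^{-1}(x)\qquad\text{and}\qquad q_i^j(x)=h_j\bigl(c_i(q_i^{j+1}(x))\bigr)\quad\text{for }j=J-1,\ldots,0.$$
Two points belong to the same part of $\Pi_i^j$ if $q_i^j$ maps them to the same $i$-cube. Clearly $\Pi_i^{j+1}$ refines $\Pi_i^j$. Since $g_j^{-1}=h_j\circ g_{j+1}^{-1}$ and $\frac{26}{24\Lambda}\bigl(\frac n2+\frac1{100}\bigr)\le\frac1{100}$, downward induction on $j$ gives
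\begin{equation}\label{eq-close}
|q_i^j(x)-g_j^{-1}(x)|\le\tfrac1{100}.
\end{equation}
The parts of $\Pi_i^j$ thus have diameter at most $\frac{26}{25}\bigl(n+\frac1{50}\bigr)\ell_j\le 2n\ell_j$, which proves (b).

Let $j$, $j'$ and $S$ be as in (c), and consider any $m$ with $j\le m\le j'$. By (\ref{eq-close}), the set
$$T_m=g_m^{-1}(S)\cup q_1^m(S)\cup\cdots\cup q_n^m(S)$$
has diameter less than $\frac1{10}$. For each $i$, the partition $\Pi_i^m$ cuts $S$, since it refines $\Pi_i^j$. So there are points $x,x'\in S$, a coordinate $\kappa$, and an integer $w\equiv i\pmod n$ such that
\begin{equation}\label{eq-cut}
q_i^m(x)_\kappa<w\le q_i^m(x')_\kappa.
\end{equation}
The $\kappa$-th coordinate of every point of $T_m$ is within $\frac1{10}$ of $w$. Different values of $i$ give different integers $w$, and hence different coordinates $\kappa$. As $i$ runs from $1$ to $n$, each coordinate therefore occurs exactly once, and the integers $w$ are the coordinates of a point $z^m\in Z$ with $T_m\subseteq B(z^m,\frac1{10})$.

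We claim that $g_{m+1}(z^{m+1})=g_m(z^m)$ for $j\le m<j'$. Write $z=z^{m+1}$, and use (\ref{eq-heir}) to find $z^*\in z^m+n\ZZ^n$ with $h_m(z^*)=z^m$. We need to show that $z=z^*$. Let $\Delta=|z-z^*|$. Fix a coordinate $\kappa$, take the corresponding $i$, $x$ and $x'$ from (\ref{eq-cut}), and let
$$b=c_i(q_i^{m+1}(x))\qquad\text{and}\qquad b'=c_i(q_i^{m+1}(x')).$$
Both $b$ and $b'$ are within $\frac n2+\frac1{10}\le n$ of $z$, and thus within $\Delta+n$ of $z^*$. The inequalities (\ref{eq-cut}) say that $h_m(b)_\kappa<h_m(z^*)_\kappa\le h_m(b')_\kappa$, so (\ref{eq-homot}) yields
\begin{equation}\label{eq-side}
b_\kappa-z^*_\kappa\le\tfrac1{10}(\Delta+n)\qquad\text{and}\qquad b'_\kappa-z^*_\kappa\ge-\tfrac1{10}(\Delta+n).
\end{equation}
It follows that $|z_\kappa-z^*_\kappa|\le n+\frac1{10}(\Delta+n)$. This holds for every $\kappa$, and so $\Delta<2n$ and $\frac1{10}(\Delta+n)<\frac n2$.

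On the other hand, $z^*_\kappa\equiv i\pmod n$, and thus both differences in (\ref{eq-side}) belong to $\frac n2+n\ZZ$. Consequently, $b_\kappa\le z^*_\kappa-\frac n2$ and $b'_\kappa\ge z^*_\kappa+\frac n2$. By the choice of $b$ and $b'$, this implies
$$q_i^{m+1}(x)_\kappa<z^*_\kappa\le q_i^{m+1}(x')_\kappa.$$
The two outer numbers are within $\frac1{10}$ of the integer $z_\kappa$, and hence $z^*_\kappa=z_\kappa$. As $\kappa$ was arbitrary, the claim follows.

Therefore, $y=g_{j'}(z^{j'})=g_j(z^j)$ belongs to $Y_j$, and $S\subseteq g_{j'}\bigl(B(z^{j'},\frac1{10})\bigr)\subseteq B(y,\ell_{j'})$.
\end{proof}

Let $\mc{S}$ be a finite system in a metric space. The \emph{reach} of $S\in\mc{S}$, denoted by $\reach(S)$, is the largest diameter of a member of $\mc{S}$ that meets $S$ (including $S$ itself). A non-empty subsystem is \emph{connected} if its intersection graph is connected. For $M\ge 1$, a subsystem $\mc{S}'\subseteq\mc{S}$ is \emph{$M$-tame} if every connected $\mc{P}\subseteq\mc{S}'$ satisfies
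$$\diam\Bigl(\bigcup\mc{P}\Bigr)\le M\max_{S\in\mc{P}}\reach(S).$$
The reach is always measured in the whole system $\mc{S}$.

\begin{lem}\label{lem-tame}
For all $n\ge 1$ and $\lambda>0$, there exist integers $M,D_0\ge 1$ such that the following holds. Every finite $\lambda$-volume-filling system $\mc{S}$ in $\RR^n$ with intersection graph $G$ has a partition into subsystems $\mc{S}_0,\ldots,\mc{S}_n$, where $\mc{S}_1,\ldots,\mc{S}_n$ are $M$-tame and the components of $\mc{S}_0$ have $G$-diameter at most $D_0$.
\end{lem}
\begin{proof}
Let $K=100\Lambda$ and $\theta=\frac1{4K}$, and let $k$ be as in Lemma~\ref{lem-good}. We set $M=2n\Lambda/\theta$ and $D_0=\lceil 3k\rceil$. By rescaling, we can assume that all members of $\mc{S}$ have diameter at most $\theta$. Choose $J\ge 0$ so that $\ell_J$ is smaller than every non-zero diameter of a member. Let $\Gamma_j$ be the set of points $y$ for which $\mc{N}_K(y,\ell_j)$ is $(k,1)$-narrow in $G$. By Lemma~\ref{lem-good}, we can apply Lemma~\ref{lem-nested} to these sets.

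For $S\in\mc{S}$, let $j(S)$ be the largest $j\le J$ such that $\reach(S)\le\theta\ell_j$. We put $S$ in $\mc{S}_i$, where $i$ is the smallest index such that $\Pi_i^{j(S)}$ does not cut $S$. If there is no such index, we put $S$ in $\mc{S}_0$.

Let $i\ge 1$ and let $\mc{P}\subseteq\mc{S}_i$ be connected. We can assume that $\bigcup\mc{P}$ is not a single point, and thus some member of $\mc{P}$ has non-zero diameter. Choose $S\in\mc{P}$ with $j=j(S)$ minimum. Then $j<J$, and so $\reach(S)>\theta\ell_j/\Lambda$. Since the partitions are nested, $\Pi_i^j$ cuts no member of $\mc{P}$, and by connectivity it does not cut $\bigcup\mc{P}$. Hence, $\diam(\bigcup\mc{P})\le 2n\ell_j\le M\reach(S)$, and $\mc{S}_i$ is $M$-tame.

Consider now $S\in\mc{S}_0$. It has non-zero diameter, since it is cut. Let $j'$ be the largest integer with $\diam(S)\le\ell_{j'}/100$. Then $j(S)\le j'<J$ and $\ell_{j'}<K\diam(S)$. By Lemma~\ref{lem-nested}(c), there is a point $y(S)\in Y_{j(S)}$ such that $S\subseteq B(y(S),K\diam(S))$.

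Suppose that $S,T\in\mc{S}_0$ intersect, with $j(S)\le j(T)$. Both sets have diameter at most $\reach(T)\le\theta\ell_{j(T)}$. The points $y(S)$ and $y(T)$ thus belong to $Y_{j(T)}$ and are at distance at most $2K\theta\ell_{j(T)}=\ell_{j(T)}/2$. By Lemma~\ref{lem-nested}(a), they are equal.

Consequently, all members $S$ of a component of $\mc{S}_0$ have the same point $y=y(S)$. Let $j_0$ be the first index with $y\in Y_{j_0}$, so that $y\in\Gamma_{j_0}$. Each of these members satisfies $j(S)\ge j_0$, and hence has diameter at most $\ell_{j_0}$. The component is therefore contained in the $(k,1)$-narrow set $\mc{N}_K(y,\ell_{j_0})$, and Observation~\ref{obs-narrow}(a) bounds its $G$-diameter by $3k$.
\end{proof}

\section{Weak diameter coloring of tame systems}\label{sec-color}

The \emph{$G$-diameter} of a (not necessarily proper) coloring of $G$ is the largest $G$-diameter of a component of a color class. A tame system can have components of arbitrarily large $G$-diameter, such as a long chain of balls with geometrically decreasing radii. The goal of this section is to show that a single extra color suffices to break all such components, and that the color of $\mc{S}_0$ can be reused for this purpose.

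\begin{lem}\label{lem-col}
Let $X$ be a metric space of finite Assouad-Nagata dimension, let $f:\RR_+\to\ZZ_+$, and let $M,D_0\ge 1$ be integers. There exists $D$ with the following property. Let $\mc{S}$ be a finite $f$-space-filling system in $X$ with intersection graph $G$, partitioned into subsystems $\mc{S}_0,\ldots,\mc{S}_m$. If $\mc{S}_1,\ldots,\mc{S}_m$ are $M$-tame and the components of $\mc{S}_0$ have $G$-diameter at most $D_0$, then $G$ has a coloring by $m+1$ colors of $G$-diameter at most $D$.
\end{lem}

We need two auxiliary results. The first one bounds the number of short paths crossing a very wide annulus. It is essential that the bound does not depend on the length of the paths.

\begin{lem}\label{lem-paths}
Let $P_1,\ldots,P_N$ be paths in the intersection graph of an $f$-space-filling system, each with at most $p$ vertices, such that sets on different paths are disjoint. Let $x$ be a point and let $s>0$. If the first set of each path meets $B(x,s)$ and the last one is not contained in $B(x,2^{Np+1}s)$, then $N\le f(1)$.
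\end{lem}
\begin{proof}
For a set $S$ on one of the paths, let $\varphi(S)$ be the supremum of the distances from $x$ to the points of $S$. There are at most $Np$ such values, so for some $r\in\{s,2s,\ldots,2^{Np}s\}$, none of them lies in $(r,2r]$. On each path, take the first set $S$ with $\varphi(S)>r$. This set meets $B(x,r)$, since it either starts the path or follows a subset of $B(x,r)$. Also, $\varphi(S)>2r$, and so $\diam(S)>r$. We obtain $N$ pairwise-disjoint members of diameter at least $r$ meeting $B(x,r)$.
\end{proof}

The second one is a version of the laminar covers used by Lang and Schlichenmaier~\cite{ls} and in~\cite{dn}, in which each set is surrounded by a margin. A \emph{cell} consists of a non-empty set $R\subseteq X$, a \emph{scale} $t_R>0$, and an \emph{outer set} $R^+$ that contains $B(x,t_R)$ for every $x\in R$. We denote the cell simply by $R$.

\begin{lem}\label{lem-cells}
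For every metric space $X$ of finite Assouad-Nagata dimension, there exist constants $q$ and $C\ge 1$ such that the following holds. For every $L\ge C$ and every finite set $\Theta$ of integer powers of $L$, there are families $\mc{R}_1,\ldots,\mc{R}_q$ of cells with scales in $\Theta$ such that
\begin{enumerate}
\item[(a)] $\diam(R^+)\le Ct_R$ for every cell $R$,
\item[(b)] for $t\in\Theta$, every non-empty set of diameter at most $t$ is contained in a cell of scale $t$, and
\item[(c)] if $R$ and $Q$ are distinct cells of the same family and $t_R\le t_Q$, then either $R^+\cap Q=\emptyset$, or $t_R<t_Q$ and $R^+\subseteq Q$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $q$ and $C$ so that for every $t>0$, there are families $\mc{U}_1^t,\ldots,\mc{U}_q^t$ of pairwise-disjoint sets of diameter at most $Ct$, with every ball of radius $4t$ contained in one of these sets. We build $\mc{R}_i$ by going through $t\in\Theta$ in increasing order. We maintain that any two outer sets of $\mc{R}_i$ are disjoint or nested.

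Call the outer sets of $\mc{R}_i$ of scales less than $t$ \emph{old}. Their diameters are at most $Ct/L\le t$. For $A\subseteq X$, let $A^*$ be the union of $A$ and all old sets meeting $A$. Every point of $A^*$ is within distance $t$ of a point of $A$. Furthermore, every old set $W$ is contained in $A^*$ or disjoint from it. Indeed, if $W$ meets $A^*$ but not $A$, then it meets an old set $W'$ that meets $A$. As $W'\not\subseteq W$, we have $W\subseteq W'$.

For each $U\in\mc{U}_i^t$ such that $A=\{x:B(x,3t)\subseteq U\}$ is non-empty, we add to $\mc{R}_i$ the cell of scale $t$ given by
$$R=A^*\qquad\text{and}\qquad R^+=\Bigl(\bigcup_{x\in R}B(x,t)\Bigr)^*.$$
Every point of $R^+$ is within distance $3t$ of a point of $A$, so $R^+\subseteq U$. This gives (a), and shows that the new outer sets are pairwise-disjoint. Together with the previous paragraph, it also gives (c) and the invariant. Finally, if a set of diameter at most $t$ contains a point $x$ with $B(x,4t)\subseteq U$, then it is a subset of the corresponding set $A$. This gives (b).
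\end{proof}

To prove Lemma~\ref{lem-col}, we place in each cell a cut at a certain graph distance from the outside of the cell. This distance is chosen from a short, rapidly increasing list, so that cuts using the same distance are far apart. This way of keeping boundaries apart is similar in spirit to the orthogonal markers of Gao and Jackson~\cite{gj}.

\begin{proof}[Proof of Lemma~\ref{lem-col}]
Let $q$ and $C$ be as in Lemma~\ref{lem-cells}. Let $N=f(1)+1$, and for an integer $a\ge 0$, let $k(a)=f(C\max(M,a+1))$. Let $a_0=1$, and for $j=1,\ldots,qN$, let
$$a_j=\max(4a_{j-1},D_{j-1}+2)\qquad\text{and}\qquad D_j=2D_{j-1}+k(2a_j)(5a_j+2)+2.$$
With $\bar a=a_{qN}$, we set
$$L=3MC\cdot 2^{N(\bar a+1)+1},\qquad D'=k(2\bar a)(4\bar a+3),\qquad D=\max\bigl(D_{qN},f(LM)(2D'+7)\bigr).$$
These constants do not depend on $\mc{S}$. Let $\Theta$ consist of the integer powers $t$ of $L$ such that $t\le M\reach(S)<Lt$ for some $S\in\mc{S}$, and let $\mc{R}_1,\ldots,\mc{R}_q$ be given by Lemma~\ref{lem-cells}.

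For a cell $R$, let $\mc{A}(R)$ consist of the members of $\mc{S}$ contained in $R$. Let $\mc{O}(R)$ consist of the members that are not contained in $R^+$ or have diameter at least $t_R/M$. For $S\in\mc{S}$, let $d_R(S)$ be the distance in $G$ from $S$ to $\mc{O}(R)$, possibly infinite. A cell $Q$ is an \emph{ancestor} of $R$ if it belongs to the same family, $t_Q>t_R$, and $R^+\subseteq Q$. This relation is transitive, and it implies $\mc{A}(R)\subseteq\mc{A}(Q)$ and $\mc{O}(Q)\subseteq\mc{O}(R)$.

\medskip\noindent\textbf{Claim 1.} \emph{For every cell $R$ and integer $a\ge 0$, the set $\{S\in\mc{A}(R):d_R(S)\le a\}$ is $(k(a),a+1)$-narrow.}

\smallskip
Take a shortest path from such a member $S$ to $\mc{O}(R)$. All sets on it except possibly the last one are contained in $R^+$, and so all of them meet $R^+$. If the last set is not contained in $R^+$, then the diameters of the sets on the path sum to more than $t_R$. In either case, some set on the path has diameter at least $t_R/\max(M,a+1)$. Among all members that meet $R^+$ and have at least this diameter, choose a maximal pairwise-disjoint collection. Since $R^+$ lies in a ball of radius $Ct_R$, the collection has size at most $k(a)$, and $S$ is at distance at most $a+1$ from it. This proves Claim~1.

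\medskip
Going through the scales in decreasing order, we assign to each cell $R\in\mc{R}_i$ an \emph{index} $\iota(R)$ from the set $I_i=\{(i-1)N+1,\ldots,iN\}$. Suppose that the ancestors of $R$ have received their indices. A member $S\in\mc{A}(R)$ is \emph{free} for $R$ if $d_Q(S)>2a_{\iota(Q)}$ for every ancestor $Q$ of $R$. For $j\in I_i$, let
$$\mc{C}_j(R)=\{S\in\mc{A}(R):S\text{ is free for }R\text{ and }d_R(S)=2a_j\}.$$
We say that $j$ is \emph{blocked} if there are $S\in\mc{C}_j(R)$ and an ancestor $Q$ of $R$ such that $\iota(Q)=j$ and $d_Q(S)\le 3a_j$.

\medskip\noindent\textbf{Claim 2.} \emph{Some $j\in I_i$ is not blocked.}

\smallskip
Suppose that each $j\in I_i$ is blocked, by a member $S_j$ and an ancestor $Q_j$. Let $W_j$ be a shortest path from $S_j$ to $\mc{O}(Q_j)$; its length is at most $3a_j$. Since $\mc{O}(Q_j)\subseteq\mc{O}(R)$, the path reaches $\mc{O}(R)$, and it takes at least $2a_j$ steps to do so. Let $P_j$ be the part of $W_j$ from its first vertex in $\mc{O}(R)$ to its end. Then $P_j$ has length at most $a_j$, and $d_{Q_j}\le a_j$ on $P_j$.

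Let $j'<j$ be elements of $I_i$. As $S_{j'}$ is free for $R$, we have $d_{Q_j}(S_{j'})>2a_j$. Hence, on all of $W_{j'}$,
$$d_{Q_j}>2a_j-3a_{j'}\ge a_j+1.$$
No vertex of $P_{j'}$ is therefore equal or adjacent to a vertex of $P_j$. That is, sets on different paths are disjoint.

Fix $x\in R$. The first set of $P_j$ meets $R^+\subseteq B(x,Ct_R)$, because its predecessor on $W_j$ is contained in $R^+$. The last set of $P_j$ is not contained in $B(x,Lt_R/(3M))$. Indeed, $x\in Q_j$ and $t_{Q_j}\ge Lt_R$, so this ball is a subset of $Q_j^+$ of diameter less than $t_{Q_j}/M$. By the choice of $L$, Lemma~\ref{lem-paths} applies with $p=\bar a+1$ and $s=Ct_R$, and gives $N\le f(1)$. This contradiction proves Claim~2.

\medskip
We let $\iota(R)$ be the smallest index in $I_i$ that is not blocked, and write $\mc{C}(R)=\mc{C}_{\iota(R)}(R)$. Let $\mc{B}_j$ be the union of $\mc{C}(R)$ over all cells $R$ of index $j$, and let
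$$\mc{B}=\mc{S}_0\cup\mc{B}_1\cup\cdots\cup\mc{B}_{qN}.$$

\medskip\noindent\textbf{Claim 3.} \emph{The components of $\mc{B}$ have $G$-diameter at most $D_{qN}$.}

\smallskip
Let $R$ and $Q$ be distinct cells of index $j$, with $t_R\le t_Q$; they belong to the same family. If $Q$ is an ancestor of $R$, then $d_Q>3a_j$ on $\mc{C}(R)$ since $j$ is not blocked, while $d_Q=2a_j$ on $\mc{C}(Q)$. Otherwise, $R^+\cap Q=\emptyset$ by Lemma~\ref{lem-cells}(c), so $\mc{C}(Q)\subseteq\mc{O}(R)$, while $d_R=2a_j$ on $\mc{C}(R)$. In both cases, the distance between $\mc{C}(R)$ and $\mc{C}(Q)$ is greater than $a_j$.

Each $a_j$-component of $\mc{B}_j$ is thus contained in a single set $\mc{C}(R)$. By Claim~1 and Observation~\ref{obs-narrow}(a), its $G$-diameter is at most $k(2a_j)(5a_j+2)$. Since $a_j\ge D_{j-1}+2$, Observation~\ref{obs-narrow}(b) shows by induction that the components of $\mc{S}_0\cup\mc{B}_1\cup\cdots\cup\mc{B}_j$ have $G$-diameter at most $D_j$. This proves Claim~3.

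\medskip\noindent\textbf{Claim 4.} \emph{Let $R$ be a cell and let $\mc{P}\subseteq\mc{A}(R)\setminus\mc{B}$ be connected. If $d_R(S)\le 2$ for some $S\in\mc{P}$, then $\mc{P}$ has $G$-diameter at most $D'$.}

\smallskip
Among $R$ and its ancestors, choose a cell $Q$ of the largest scale such that $d_Q(S)\le 2a_{\iota(Q)}$ for some $S\in\mc{P}$. This is possible, as $R$ has this property. By the choice of $Q$, all members of $\mc{P}$ are free for $Q$. Since $\mc{P}$ avoids $\mc{C}(Q)$, the function $d_Q$ does not take the value $2a_{\iota(Q)}$ on $\mc{P}$. It changes by at most one along each edge, and so $d_Q<2a_{\iota(Q)}\le 2\bar a$ on all of $\mc{P}$. Claim~4 now follows from Claim~1 and Observation~\ref{obs-narrow}(a).

\medskip
We give the color $0$ to $\mc{B}$, and the color $i$ to $\mc{S}_i\setminus\mc{B}$ for $i=1,\ldots,m$. By Claim~3, it remains to consider a component $\mc{P}$ of $\mc{S}_i\setminus\mc{B}$ with $i\ge 1$. Let $s$ be the largest reach of a member of $\mc{P}$. If $s=0$, then $\mc{P}$ consists of copies of a single point and has $G$-diameter at most one. Otherwise, choose $t\in\Theta$ with $t\le Ms<Lt$, and let
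$$\mc{P}_1=\{S\in\mc{P}:\reach(S)\ge t/M\}.$$
This set is non-empty. By tameness, $\bigcup\mc{P}$ lies in a ball of radius $Lt$. Each member of $\mc{P}_1$ meets a member of $\mc{S}$ that has diameter at least $t/M$ and meets this ball. A maximal pairwise-disjoint collection of such members shows that $\mc{P}_1$ is $(f(LM),2)$-narrow.

Let $\mc{P}'$ be a component of $\mc{P}\setminus\mc{P}_1$. By tameness, $\diam(\bigcup\mc{P}')\le t$, and so $\mc{P}'\subseteq\mc{A}(R)$ for a cell $R$ of scale $t$. Some $S\in\mc{P}'$ has a neighbor in $\mc{P}_1$. This neighbor meets a member of diameter at least $t/M$, and hence $d_R(S)\le 2$. By Claim~4, every member of $\mc{P}'$ is at distance at most $D'+1$ from $\mc{P}_1$. We conclude that $\mc{P}$ is $(f(LM),D'+3)$-narrow, and by Observation~\ref{obs-narrow}(a), its $G$-diameter is at most $f(LM)(2D'+7)\le D$.
\end{proof}

We note that Lemma~\ref{lem-col} also recovers the bound $n+1$ of Liu and Norin for general space-filling systems. The $(n+1)$-laminar webs of~\cite{dn} split any finite system in a space of Assouad-Nagata dimension $n$ into $n+1$ tame subsystems, with $\mc{S}_0=\emptyset$. Lemma~\ref{lem-tame} saves one color by replacing one of these subsystems by a subsystem with bounded components.

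\section{The asymptotic dimension of volume-filling systems}\label{sec-wrapup}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By a compactness theorem~\cite[Theorem A.2]{bonamy}, if all finite induced subgraphs of a graph have a common $n$-dimensional control function, then the graph has an $n$-dimensional control function depending only on that one. Subsystems of $\lambda$-volume-filling systems are $\lambda$-volume-filling, so it suffices to consider the intersection graph $G$ of a finite system.

Let $r$ be a positive integer and let $H=G^{2r+1}$. By Lemma~\ref{lem-power}, $H$ is the intersection graph of a finite $\lambda'$-volume-filling system $\mc{S}$ in $\RR^n$, where $\lambda'=\lambda(4r+2)^n$. This system is $f$-space-filling for $f(x)=\lceil\lambda'\max(1,x)^n\rceil$. Lemma~\ref{lem-tame} partitions $\mc{S}$ into $n$ subsystems that are $M$-tame and a subsystem whose components have $H$-diameter at most $D_0$, where $M$ and $D_0$ depend only on $n$ and $\lambda'$. By Lemma~\ref{lem-col}, $H$ has a coloring by $n+1$ colors of $H$-diameter at most $D$, where $D$ depends only on $n$, $\lambda$ and $r$.

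For each color, consider the family of the components of its color class in $H$. These sets have $G$-diameter at most $(2r+1)D$, and they are pairwise at distance greater than $r$ in $G$. The resulting $n+1$ families cover $V(G)$, and thus we have found an $n$-dimensional control function depending only on $n$ and $\lambda$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bd}
{\sc G.~Bell and A.~Dranishnikov}, {\em Asymptotic dimension}, Topology Appl., 155 (2008), pp.~1265--1296.

\bibitem{bonamy}
{\sc M.~Bonamy, N.~Bousquet, L.~Esperet, C.~Groenland, C.-H. Liu, F.~Pirot, and A.~Scott}, {\em Asymptotic dimension of minor-closed families and Assouad-Nagata dimension of surfaces}, J. Eur. Math. Soc., 26 (2024), pp.~3739--3791.

\bibitem{chan}
{\sc T.~M. Chan}, {\em Approximate nearest neighbor queries revisited}, Discrete Comput. Geom., 20 (1998), pp.~359--373.

\bibitem{christ}
{\sc M.~Christ}, {\em A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral}, Colloq. Math., 60/61 (1990), pp.~601--628.

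\bibitem{davies}
{\sc J.~Davies}, {\em String graphs are quasi-isometric to planar graphs}, arXiv:2510.19602, 2025.

\bibitem{dghm}
{\sc J.~Davies, A.~Georgakopoulos, M.~Hatzel, and R.~McCarty}, {\em Strongly sublinear separators and bounded asymptotic dimension for sphere intersection graphs}, in 41st International Symposium on Computational Geometry, LIPIcs 332, 2025, pp.~36:1--36:16. Numbering refers to arXiv:2504.00932.

\bibitem{dn}
{\sc Z.~Dvo\v{r}\'ak and S.~Norin}, {\em Asymptotic dimension of intersection graphs}, arXiv:2202.07293, 2022.

\bibitem{gj}
{\sc S.~Gao and S.~Jackson}, {\em Countable abelian group actions and hyperfinite equivalence relations}, Invent. Math., 201 (2015), pp.~309--383.

\bibitem{gromov}
{\sc M.~Gromov}, {\em Asymptotic invariants of infinite groups}, in Geometric Group Theory, Vol.~2, London Math. Soc. Lecture Note Ser. 182, Cambridge University Press, 1993.

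\bibitem{ls}
{\sc U.~Lang and T.~Schlichenmaier}, {\em Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not., (2005), pp.~3625--3655.

\bibitem{ln}
{\sc C.-H. Liu and S.~Norin}, {\em Nerve-type and invariance theorems for asymptotic dimension}, arXiv:2607.24146, 2026.

\bibitem{mcshane}
{\sc E.~J. McShane}, {\em Extension of range of functions}, Bull. Amer. Math. Soc., 40 (1934), pp.~837--842.

\bibitem{stappen}
{\sc A.~F. van~der Stappen, D.~Halperin, and M.~H. Overmars}, {\em The complexity of the free space for a robot moving amidst fat obstacles}, Comput. Geom., 3 (1993), pp.~353--373.

\end{thebibliography}
\end{document}
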